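# Single-shot jumps in infinite non-Hermitian lattices under dephasing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rapid dephasing can make a wave packet jump across a finite lattice with random gain and loss, but the existing theory describes only the phase-averaged intensity. We prove that jumps occur in almost every single realization on the infinite chain, at a fixed short dephasing period and for arbitrarily weak gain-loss disorder. After $t$ periods the power occupies one island of polylogarithmic width, farther than $t^{2/3}$ from the input, except during rare transitions lasting at most $t^{0.69}$ periods. The potential alone fixes the islands and, up to errors $o(t)$, the transition times. The proof rests on a sharp inequality: in any passive network with dephasing, the mean logarithmic loss of a single shot is at most twice the logarithmic loss of the averaged intensity.

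## I. INTRODUCTION

Photonic lattices allow gain and loss to be assigned site by site, which makes them a natural setting for non-Hermitian wave dynamics [1]. Combined with Anderson localization [2], this freedom produces transport by jumps, in which a weakly excited distant mode overtakes the dominant one [3,4]. For coherent propagation, Li, Chen and Wang derived spreading laws from an optimization argument [5]. Longhi studied the role of rare regions in non-Hermitian lattices [6].

Dephasing turns Hermitian localization into diffusion, whereas its effect in the presence of gain and loss is richer [7,8]. Kokkinakis, Makris and Economou found that it induces jumps in weakly disordered lattices where coherent propagation shows none [9]. They explained this through the eigenmodes of a phase-averaged propagator, which shrink to single sites on a finite lattice as the dephasing period tends to zero. They also observed numerically that one realization of the phases follows the averaged prediction.

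Two questions are left open by that analysis. First, does a single realization have to jump? Its amplitude is a sum of interfering paths, and for such sums typical and averaged values can differ exponentially [10]. Second, do the jumps survive on an infinite lattice at a fixed period, where arbitrarily long regions of almost uniform gain support diffusion? The closest rigorous results concern positive path weights: the parabolic Anderson model [11,12] and random walks among obstacles [13]. Their proofs rely on that positivity.

This work answers both questions affirmatively for the model of Ref. [9]. We borrow Herman's subharmonicity argument [14], Wegner's idea of shifting the potential [15], the rare-region picture of Ref. [11], and the selection of islands by quantiles from Ding and Xu [13]. To our knowledge, the inequality of Sec. III and the single-shot results of Secs. IV and V are new.

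## II. MODEL UNDER SINGLE-SHOT AND AVERAGED DYNAMICS

We consider the chain

$$H=\sum_{n\in\mathbb Z}\big(|n\rangle\langle n+1|+|n+1\rangle\langle n|+\epsilon_n|n\rangle\langle n|\big),\qquad \epsilon_n=a_n+iv_n .$$

All $a_n$ and $v_n$ are independent, with $a_n$ uniform on $[-W_R/2,W_R/2]$ and $v_n$ uniform on $[0,W_I]$. This is the potential of Ref. [9] with a uniform gain removed, so that $U=e^{iHl}$ satisfies $\|U\|\le1$. At the distances $z=tl$, $t\in\mathbb N$, the field obeys

$$\psi(t)=D_tU\psi(t-1),\qquad \psi(0)=|0\rangle,\qquad D_t=\mathrm{diag}\big(e^{i\theta_n(t)}\big),\tag{1}$$

with independent uniform phases. Restoring the uniform gain, the optical power is $\mathcal P(z)=e^{W_Iz}\|\psi(t)\|^2$.

An overbar denotes the phase average at fixed potential. The averaged intensity $P_n=\overline{|\psi_n|^2}$ evolves under the incoherent propagator $\mathcal S_{nn'}=|U_{nn'}|^2$ [7,9]. A *single shot* is one solution of Eq. (1).

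Except in Sec. III, we fix $W_I>0$, $W_R\ge0$ and $l>0$ with

$$l\,(1+W_R/2+W_I)\le 1/40 .\tag{2}$$

This includes the parameters $W_R=W_I=1$, $l=0.01$ of Ref. [9].

## III. SINGLE-SHOT VERSUS AVERAGED LOSS

Our basic tool is Jensen's formula. For vectors $y$ and $y'$, the function $\zeta\mapsto\ln\|y+\zeta y'\|$ is subharmonic, so

$$\overline{\ln\|y+e^{i\theta}y'\|}\ge\max(\ln\|y\|,\ln\|y'\|).\tag{3}$$

**Theorem 1.** *Let $U$ be any finite matrix with $\|U\|\le1$, and let $w=\mathrm{diag}(w_n)$ with $w_n\ge0$. Under Eq. (1),*

$$\overline{\ln\|w\psi(t)\|}\ge\ln\sum_n w_nP_n(t).\tag{4}$$

*Hence the intensity $\mathcal I$ on any set of sites satisfies*

$$2\ln\overline{\mathcal I}\le\overline{\ln\mathcal I}\le\ln\overline{\mathcal I}.\tag{5}$$

*Proof.* Fix a vector $\xi$, let $D$ be one layer of phases, and put $y=U^\dagger wUD\xi$. Then $\|wUD\xi\|\ge\|y\|$. The diagonal entries of $U^\dagger wU$ are $w'_n=\sum_jw_j\mathcal S_{jn}$. Applying Eq. (3) to the phase at $n$ gives $\overline{\ln|y_n|}\ge\ln|w'_n\xi_n|$.

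Assume $w'\xi\ne0$, and set $p_n=|w'_n\xi_n|^2/\|w'\xi\|^2$. Concavity of the logarithm gives

$$\overline{\ln\|y\|^2}\ge\sum_{p_n>0}p_n\,\overline{\ln(|y_n|^2/p_n)}\ge\ln\|w'\xi\|^2 .$$

Thus one period can be removed at the price of replacing $w$ by $\mathcal S^Tw$. Removing all $t$ periods proves Eq. (4), since a phase on the initial site is immaterial. Taking $w$ to be an indicator gives the left side of Eq. (5). The right side follows from concavity. ∎

The factor 2 cannot be lowered. If $U$ is the $2\times2$ matrix with all entries $1/2$, then

$$\ln\overline{\|\psi(t)\|^2}=-t\ln2,\qquad \overline{\ln\|\psi(t)\|^2}=-(2t-1)\ln2 .$$

This example also shows that, for a general $U$, the top eigenvalue of $\mathcal S$ need not give the single-shot growth rate.

## IV. PERSISTENCE OF JUMPS IN A SINGLE REALIZATION

We describe the dynamics in the windows $Z\le t\le2Z$, where $Z$ runs over the powers of 2.

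**Theorem 2.** *Assume Eq. (2). There is an absolute constant $K$ such that, for almost every potential and phase sequence, the following holds for all large $Z$.*

*The potential determines a set $\mathcal C$ of at most $(\ln Z)^K$ sites. They satisfy $Z^{0.675}\le|x|\le Z$ and are at least $Z^{0.66}$ apart. Call the interval of radius $(\ln Z)^K$ about $x\in\mathcal C$ an island.*

*(a) At every $t\in[Z,2Z]$, the fraction of the power outside the islands is at most $e^{-(\ln Z)^2}$.*

*(b) One can delete from $[Z,2Z]$ at most $(\ln Z)^K$ intervals, each of length at most $Z^{0.69}$, so that on each remaining interval (a plateau) one fixed island carries all but a fraction $e^{-(\ln Z)^2}$ of the power.*

*(c) If the deleted intervals are allowed length $Z^{0.86}$, then they and the island of each plateau can be chosen to depend only on the potential.*

The islands recede to infinity, so the packet relocates infinitely often. By (a), it never places appreciable power in the region between islands. Part (c) is a single-shot form of the predictability proposed in Ref. [9]: different shots on one sample visit the same islands at nearly the same times.

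The mechanism is as follows. The light is trapped by long stretches of almost minimal loss, and the averaged loss rate of a stretch scales as its inverse squared length. By Theorem 1, a single shot loses at most twice as fast as the average. A competitive stretch must therefore have about $1/\sqrt2$ of the record length or more, and such stretches are rare and far apart. Their single-shot rates differ by more than the phase noise can conceal. Appendices A–E give the proof.

## V. GROWTH OF THE OPTICAL POWER

**Theorem 3.** *Under the assumptions of Theorem 2, each $x\in\mathcal C$ has a rate $\lambda_x$ determined by the nearby potential. For $s<t$ in a plateau with island $x$,*

$$\ln\frac{\mathcal P(tl)}{\mathcal P(sl)}=(W_Il-2\lambda_x)(t-s)+O\big((\ln Z)^K\sqrt{t-s}\big).$$

*Moreover, almost surely for all large $z=tl$,*

$$37\,l\Big(\frac{\ln\ln z}{\ln z}\Big)^2\le W_I-\frac{\ln\mathcal P(z)}{z}\le80\,l\Big(\frac{\ln\ln z}{\ln z}\Big)^2 .$$

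The first statement establishes the staircase of growth rates for one shot. The second shows that the maximal rate $W_I$ is approached with a deficit of order $l$ times a slowly vanishing factor. The bounds on this deficit do not involve either disorder strength.

## VI. DISCUSSION AND CONCLUSIONS

Dephasing-induced jumps require neither a finite lattice, nor the limit $l\to0$, nor an average over phases. Arbitrarily weak gain-loss disorder replaces diffusion by superdiffusive motion through isolated islands.

The results have limits. Theorems 2 and 3 are one dimensional and require Eq. (2). They are asymptotic, and the proof applies only at distances far beyond experimental reach. We do not claim that the exponents are optimal. By analogy with Ref. [13] we expect a displacement $z^{1-o(1)}$, but we have not proved this. Theorem 1, in contrast, holds at every propagation distance, for every period and on every finite geometry.

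## APPENDIX A: PHASE AVERAGES AND LOCAL RATES

Throughout the appendices, $Z$ is large, $L=\ln Z$, $0\le s\le t\le2Z$ and $\tau=t-s$. The symbol $Q$ denotes a power of $L$ with an absolute exponent, which may grow from line to line.

### 1. Matrix elements

Expand $U$ in the coupling. A nearest-neighbor walk of $k$ steps contributes $(il)^k/k!$ times an average of $e^{il\tilde\epsilon}$, where $\tilde\epsilon$ is a convex combination of the potentials on the walk. We have $|e^{il\tilde\epsilon}|\le1$ and $|e^{il\tilde\epsilon}-1|\le l(W_R/2+W_I)$.

Put $r=|n-n'|$. One walk from $n'$ to $n$ has $r$ steps, and those with $r+2j$ steps have total weight at most $(l^r/r!)(l^{2j}/j!)$. Equation (2) therefore gives

$$\frac{39}{40}\frac{l^r}{r!}\le|U_{nn'}|\le e^{l^2}\frac{l^r}{r!},\qquad \sum_n\mathcal S_{nn'}e^{|n-n'|}\le e^{0.01}.\tag{A1}$$

The same bounds hold for shorter periods, and for $H$ restricted to an interval. The expansion also shows that changing one $v_n$ by at most $\eta$ changes each entry by a relative amount at most $\eta$.

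### 2. Sums over paths

A *path* $(n_s,\dots,n_t)$ lists positions at the dephasing times. Its amplitude is $\prod_{r=s+1}^te^{i\theta_{n_r}(r)}U_{n_rn_{r-1}}$. For a nonempty family of paths with a common starting point, let $Y$ be the sum of the amplitudes, viewed as a vector indexed by the endpoint.

**Lemma 1.**

(i) $\overline{\|Y\|^2}$ is the sum of $\prod_r\mathcal S_{n_rn_{r-1}}$ over the family.

(ii) Forbidding a set of space-time points cannot increase $\overline{\ln\|Y\|}$.

(iii) Let $G$ be the propagator of the paths confined to a given set containing $x$. For $s<r<t$,
$$\Pr\big(|G_{nn'}(t,s)|<\delta\,|G_{nx}(t,r)G_{xn'}(r,s)|\big)\le\delta .$$

(iv) For paths confined to at most $3Z$ sites, $\ln\|Y\|$ is within $L^3\sqrt\tau$ of its phase average, except with probability $2e^{-cL^2}$. Here $c>0$ is absolute.

*Proof.* Distinct paths carry orthogonal phase monomials, which gives (i). Forbidding a point sets one phase factor to zero, so (ii) follows from Eq. (3).

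A disk of radius $\delta<1$ covers at most a fraction $\delta$ of the unit circle. Projecting on $y'$, we obtain

$$\Pr\big(\|y+e^{i\theta}y'\|<\delta\|y'\|\big)\le\delta .\tag{A2}$$

Applied to $\theta_x(r)$, this gives (iii).

For (iv), condition on all layers except layer $r$. Then $Y=\sum_ne^{i\theta_n(r)}y_n$. With $y_*=\max_n\|y_n\|$, the variable $\ln(\|Y\|/y_*)$ is at most $\ln 3Z$, and Eq. (A2) gives it an exponential lower tail.

Now reveal the layers in order. By convexity, the resulting martingale differences $\Delta_r$ of $\ln\|Y\|$ satisfy $\mathbb E[e^{|\Delta_r|/CL}\mid\text{past}]\le2$ for an absolute $C$. Bernstein's martingale inequality bounds the probability of a deviation $u$ by $2\exp[-c\min(u^2/\tau L^2,\,u/L)]$. Take $u=L^3\sqrt\tau$. ∎

### 3. Local rates

Let $\rho=\lceil L^{16}\rceil$, $B_x=[x-\rho,x+\rho]$ and $N=2\rho+1$. Let $g_x(t,s)$ be the amplitude of the paths from $x$ to $x$ inside $B_x$, and put $\varphi_x(\tau)=\overline{\ln|g_x(t,s)|}$. By Lemma 1(ii), $\varphi_x$ is superadditive. Keeping only the constant path gives $\varphi_x(\tau)\ge-\tau$.

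Define $\varphi_x^{\rm loc}$ in the same way, but compute $U$ from $H$ restricted to $[x-2\rho,x+2\rho]$. Set

$$\lambda_x=-\lim_{\tau\to\infty}\varphi^{\rm loc}_x(\tau)/\tau\ge0 .$$

This rate depends only on the potential in $[x-2\rho,x+2\rho]$. Adding $\delta$ to every $v_n$ there adds exactly $l\delta$ to $\lambda_x$.

**Lemma 2.** Changing one $v_n$ by at most $\eta\le1/2$ changes $\lambda_x$ by at most $Q\eta^{0.99}$. For $\tau\le2Z$,

$$-\lambda_x\tau-Q\le\varphi_x(\tau)\le-\lambda_x\tau+1 .\tag{A3}$$

*Proof.* Suppose two matrices on $B_x$ differ entrywise by a relative amount at most $\eta$. Replace one by the other, one period at a time. As a function of the two adjacent layers, the return amplitude is $F=\sum_{jk}c_{jk}e^{i\theta_j}e^{i\theta'_k}$. The replacement changes it by at most $N^2\eta c_*$, where $c_*=\max|c_{jk}|$.

Using Eq. (A2) once in each layer gives $\overline{(c_*/|F|)^{0.99}}\le10^4$. Since $\ln(1+u)\le u^{0.99}/0.99$, the average of $\ln|F|$ increases by at most $Q\eta^{0.99}$. Exchanging the two matrices bounds the decrease. This proves the first claim.

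A walk between sites of $B_x$ that leaves $[x-2\rho,x+2\rho]$ has at least $2\rho$ extra steps. The true and local entries thus differ by a relative amount at most $e^{-\rho}$. Hence $|\varphi_x-\varphi_x^{\rm loc}|\le1$ for $\tau\le2Z$.

Superadditivity gives $\varphi_x^{\rm loc}(\tau)\le-\lambda_x\tau$. For the lower bound, let $\chi(\tau)$ be the mean logarithm of the operator norm of the local propagator. It is subadditive and dominates $\varphi_x^{\rm loc}$, so $\chi(\tau)\ge-\lambda_x\tau$. Add one period at each end, and apply Eq. (3) in both adjacent layers to select the largest entry of the propagator. With Eq. (A1),

$$\varphi_x^{\rm loc}(\tau+2)\ge\chi(\tau)-\ln N+2\ln\min_{jk}|U_{jk}|\ge-\lambda_x\tau-N^2 .$$

The cases $\tau\le2$ follow from $\varphi_x(\tau)\ge-\tau$. ∎

## APPENDIX B: RARE REGIONS AND THE INCOHERENT PROPAGATOR

Put

$$m=\Big\lfloor\frac{L}{2000\ln L}\Big\rfloor,\qquad \omega=\Big(\frac{\pi l}{1000m}\Big)^2\sim4\pi^2l^2\Big(\frac{\ln L}{L}\Big)^2,\qquad\kappa=\frac{\omega}{10}.$$

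For large $Z$ we have $\omega\ge L^{-2}$.

Divide the chain into blocks of $m$ sites. A block is *bright* if $\sum v_n<(\ln m)/m$ on it, and *dark* otherwise. The probability of being bright is

$$\frac{1}{m!}\Big(\frac{\ln m}{mW_I}\Big)^m=Z^{-0.001+o(1)}.$$

Whenever a dark block is followed by 680 bright blocks, call the last site of those 680 blocks an *anchor*. A given site is an anchor with probability at most $Z^{-0.68+o(1)}$. Distinct anchors use disjoint bright blocks, so two given sites are both anchors with probability at most $Z^{-1.36+o(1)}$.

Except with probability $Z^{-0.001+o(1)}$, the following hold in $[-2Z,2Z]$.

- **(G1)** No run of bright blocks has more than 1000 blocks.
- **(G2)** Anchors are at least $R=Z^{0.355}$ apart, and none is within $Z^{0.675}$ of $0$ or $\pm Z$.
- **(G3)** Some $997m$ consecutive sites in $[0,Z^{0.998}]$ all have $v_n\le1/(m^2\ln m)$.

The first two follow from union bounds. For the third, there are $Z^{0.998-o(1)}$ disjoint intervals, each succeeding with probability $Z^{-0.997+o(1)}$.

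Let $\Lambda=[-Z,Z]$, and let $\Gamma$ be the set of anchors in $\Lambda$. By Lemma 1(i) and Eq. (A1), the paths that leave $\Lambda$ by time $2Z$ have mean squared norm at most $e^{-0.98Z}$. Their norm is therefore at most $e^{-Z/3}$ at all these times, except with exponentially small probability. This is negligible compared with the lower bound (E1) below. From now on, $\psi$ denotes the field of the paths confined to $\Lambda$.

**Lemma 3.** Under (G1)–(G3), the restrictions of $\mathcal S$ satisfy

$$\|\mathcal S_{\Lambda\setminus\Gamma}\|\le e^{-2.049\omega},\qquad\|\mathcal S_\Lambda\|\le e^{-0.946\omega}.$$

For $t\in[Z,2Z]$ we also have $\overline{\ln\|\psi(t)\|}\ge-1.0085\,\omega t$.

*Proof.* The matrix $\mathcal S$ is symmetric with nonnegative entries, so each norm is a top eigenvalue. For real $f$,

$$\langle f,(1-\mathcal S)f\rangle=\sum_{n<n'}\mathcal S_{nn'}(f_n-f_{n'})^2+\sum_n\gamma_nf_n^2,\tag{B1}$$

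where

$$\gamma_n=1-\|U|n\rangle\|^2=2\int_0^l\sum_jv_j|(e^{iHu})_{jn}|^2du .$$

By Eq. (A1), $\gamma_n\ge lv_n$. The first sum in Eq. (B1) lies between $(39l/40)^2\|\nabla f\|^2$ and $e^{3l^2}l^2\|\nabla f\|^2$, where $\nabla$ is the nearest-neighbor difference.

Let $f$ be supported in $\Lambda\setminus\Gamma$. Mark every anchor, and in each dark block mark a site minimizing $|f|$. By (G1), consecutive marks are at most $k=681m$ apart. The definition of a dark block gives

$$\sum_{\rm marks}f_n^2\le\frac m{\ln m}\sum_nv_nf_n^2 .$$

Subtract from $f$ its linear interpolation between the marks. This does not increase $\|\nabla f\|$, and the interpolation has squared norm at most $2k\sum_{\rm marks}f_n^2$. The discrete Dirichlet inequality on each interval yields

$$\|f\|\le\frac{\|\nabla f\|}{2\sin(\pi/2k)}+\Big(\frac{2km}{\ln m}\sum_nv_nf_n^2\Big)^{1/2}.$$

Since $2km/\ln m=o(k^2)$, the Cauchy–Schwarz inequality shows that Eq. (B1) is at least $(1-o(1))(39\pi l/40k)^2\|f\|^2$. This proves the first bound. Omitting the anchors gives $k=1002m$ and the second bound.

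Next, remove $\lceil\sqrt m\rceil$ sites from each end of the interval in (G3), and call the remainder $I$. Equation (A1) gives $\gamma_n=o(\omega)$ on $I$. A sine test function in Eq. (B1) then shows that the top eigenvalue $\beta$ of $\mathcal S_I$ is at least $e^{-1.008\omega}$.

Let $w$ be its positive eigenvector, with maximum $w_y=1$. By Eq. (4), the field started at $y$ and confined to $I$ has mean logarithmic norm at least $\tau\ln\beta$ after $\tau$ periods. By Lemma 1(ii), we may keep only the paths that go to $y$ in unit steps and then remain in $I$. The first stage costs at most $Z^{0.998}\ln(2/l)=o(\omega Z)$. ∎

## APPENDIX C: PROPAGATION BETWEEN ANCHORS

Fix a potential satisfying (G1)–(G3). Put $\lambda_x^*=\min(\lambda_x,1.01\omega)$. Rank the anchors by $\lambda_x^*$, a smaller value being *better*, and break ties by position. For $x\in\Gamma$ we use the following sums over paths in $\Lambda$.

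- $E_{nn'}(t,s)$ sums the paths from $n'$ to $n$ that avoid $\Gamma$ at all intermediate times.
- $E'_x(t,s)$ is the part of $E_{xx}(t,s)$ from paths that leave $B_x$.
- $h_x(t,s)$ sums the paths from $x$ to $x$ that meet no other anchor.
- $G^{[x]}$ is the propagator of the paths that meet no anchor better than $x$.
- $\psi^{(x)}(t)$ is the part of $\psi(t)$ from paths whose best visited anchor is $x$.

Write $A_x(t)=|\psi^{(x)}_x(t)|=|G^{[x]}_{x0}(t,0)|$.

By Lemmas 1(i) and 3 and Eq. (A1), the mean square of $E_{nn'}$ is at most both $e^{-2.049\omega(\tau-2)}$ and $e^{0.01\tau-|n-n'|}$. The same holds for $E'_x$ with $\rho$ in place of $|n-n'|$. Take the geometric mean of the two bounds with weights $1-4\kappa$ and $4\kappa$.

Markov's inequality, Lemma 1 and a union bound over $O(Z^4)$ choices now give the following, except with phase probability $O(Z^{-1})$:

$$|E_{nn'}(t,s)|\le Z^5e^{-1.02\omega\tau-2\kappa|n-n'|},\qquad|E'_x(t,s)|\le Z^5e^{-1.02\omega\tau-2\kappa\rho},\tag{C1}$$

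$$|g_x(t,r)g_x(r,s)|\le Z^{10}|g_x(t,s)|,\qquad|G^{[x]}_{xx}(t,s)|A_x(s)\le Z^{10}A_x(t).\tag{C2}$$

On the same event, the concentration bound of Lemma 1(iv) holds for all $g_x$, $G^{[x]}_{xx}$, $A_x$ and $\|\psi\|$. We work on this event.

**Lemma 4.** $|h_x(t,s)|\le e^{-\lambda_x^*\tau+Q\sqrt\tau}$.

*Proof.* Singling out the excursions that leave $B_x$ gives

$$h_x=g_x+g_xE'_xg_x+g_xE'_xg_xE'_xg_x+\cdots,\tag{C3}$$

with sums over intermediate times. There are at most $(3Z)^{2k}$ terms with $k$ factors $E'_x$. Let $\tau_0=\lceil L^{12}\rceil$, which is much smaller than $\kappa\rho$.

*Case 1: $\varphi_x(\tau_1)\ge-1.015\omega\tau_1$ for some $1\le\tau_1\le\tau_0$.* Superadditivity gives $\varphi_x(\tau)\ge-1.015\omega\tau-\tau_0$ for all $\tau$. Concentration then gives $|g_x|\ge e^{-1.02\omega\tau-2\tau_0}$. By Eq. (C1), $|E'_x|\le Z^{-100}|g_x|$ on every time interval.

By Eq. (C2), each term of order $k$ in Eq. (C3) is at most $Z^{-80k}|g_x(t,s)|$. Thus $|h_x|\le2|g_x|$, and the claim follows from Eq. (A3) and concentration.

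*Case 2: no such $\tau_1$ exists.* For $\tau\le\tau_0$, concentration gives $|g_x|\le e^{-1.012\omega\tau+L^9}$. By Eqs. (C1) and (C3), $|h_x|$ is at most twice this bound.

Consider the propagator over $\tau_0$ periods of the paths that avoid all other anchors. Splitting at the first and last visits to $x$ bounds its norm by

$$Z^{15}e^{-1.012\omega\tau_0+L^9}\le e^{-1.01\omega\tau_0}.$$

Over shorter times its norm is at most 1. Hence $|h_x|\le e^{-1.01\omega(\tau-\tau_0)}$ for all $\tau$. ∎

The *itinerary* of a path from $n'$ to $n$ lists the anchors $x_1,\dots,x_k$ that it visits, with consecutive entries distinct, together with the arrival and departure times. Its *length* is $|n'-x_1|+|x_1-x_2|+\dots+|x_k-n|$.

**Lemma 5.** Take any collection of itineraries with $k\ge1$, length at least $\mathcal L$, and $\lambda^*_{x_i}\ge\lambda$ for all $i$. Their total amplitude is at most

$$\exp(-\lambda\tau-\kappa\mathcal L+Z^{0.65}).\tag{C4}$$

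If all have $k=1$ and $\tau\ge1$, it is also at most $e^{-\lambda\tau+Q\sqrt\tau}$.

*Proof.* One itinerary has amplitude $Eh_{x_k}E\cdots h_{x_1}E$, where an end factor of zero duration equals 1. Apply Eq. (C1) and Lemma 4. There are at most $Z^{4k}$ itineraries with $k$ entries, which already gives the last claim.

In general, a stay of duration $\tau_i$ has an error

$$Q\sqrt{\tau_i}\le\frac{\kappa R}4+\frac{Q^2\tau_i}{\kappa R}.$$

The length is at least $(k-1)R$, by (G2). Half of the spatial decay in Eq. (C1) therefore bounds the sum over itineraries by

$$\sum_{k\ge1}Z^{9k+5}e^{k\kappa R/4-(k-1)\kappa R}\le e^{\kappa R}.$$

The other half gives $e^{-\kappa\mathcal L}$. Finally, $\kappa R+2ZQ^2/(\kappa R)\le Z^{0.65}$. ∎

## APPENDIX D: SELECTION OF THE ISLANDS

Probabilities in this appendix refer to the potential. For $Z^{0.675}\le|x|\le Z$, define the quantile

$$\mu_x=\inf\{\mu:\Pr(\lambda_0\le\mu)\ge L^{21}/|x|\}.$$

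Then $\Pr(\lambda_x<\mu_x)\le L^{21}/|x|$. Call $x$ *favorable* if $\lambda_x\le\mu_x-Z^{-0.326}$. Let $\mathcal C$ be the set of favorable anchors with $\lambda_x<1.01\omega$.

**Lemma 6.** Except with probability $O(L^{-2})$:

(i) for each $x$ in the above range, some $y\in[0,|x|/L^3]$ has $\lambda_y\le\mu_x$;

(ii) $|\mathcal C|\le L^{24}$;

(iii) no other anchor lies within $Z^{0.66}$ of a site of $\mathcal C$;

(iv) the rates of distinct sites of $\mathcal C$ differ by at least $Z^{-0.34}$.

*Proof.* The interval in (i) contains at least $|x|/(5\rho L^3)$ independent copies of $\lambda_0$. Failure has probability at most $e^{-L^2/6}$ for each $x$, and a union bound proves (i).

The expected number of favorable sites is at most $\sum_xL^{21}/|x|\le L^{22}$, which proves (ii).

For (iii), distances up to $3\rho$ are excluded by (G2). At larger distances, the event that a site is an anchor is independent of $\lambda_x$. The expected number of violating pairs is thus at most $L^{22}Z^{0.66-0.68+o(1)}$.

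For (iv), put $\eta=Z^{-0.34}$, $\eta_1=Z^{-0.335}$ and $\eta_2=Z^{-0.33}$. Fix a number $\lambda$, and let $F$ be the event that $x$ is favorable and $|\lambda_x-\lambda|\le\eta$. We split $F$ according to the values of $v_n$ in $[x-2\rho,x+2\rho]$.

First suppose that all these values are at most $W_I-\eta_1$. Raise them all by $3j\eta/l$, for integers $0\le j\le l\eta_1/(3\eta)$. These translations preserve probability. Their images are disjoint because $\lambda_x$ increases by exactly $3j\eta$, and all lie in $\{\lambda_x<\mu_x\}$. This part of $F$ therefore has probability at most $3\eta L^{21}/(l\eta_1|x|)$.

Next suppose that $v_n>W_I-\eta_1$ at a given $n$. Lower that value by $j\eta_1$, for integers $0\le j\le\eta_2/\eta_1$. The images are again disjoint. By Lemma 2, $\lambda_x$ changes by at most $Q\eta_2^{0.99}<Z^{-0.326}$, so the images lie in $\{\lambda_x<\mu_x\}$. This part has probability at most $\eta_1L^{21}/(\eta_2|x|)$.

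Summing over the $4\rho+1$ choices of $n$ gives $\Pr(F)\le QZ^{-0.005}/|x|$, uniformly in $\lambda$. For $|x-y|>4\rho$, condition on $\lambda_y$ and take $\lambda=\lambda_y$. The expected number of favorable pairs with rates within $\eta$ is then at most $QZ^{-0.005}$. Closer pairs of anchors are excluded by (G2). ∎

## APPENDIX E: PROOF OF THEOREMS 2 AND 3

All exceptional probabilities above are summable over $Z=2,4,8,\dots$. By the Borel–Cantelli lemma, we may assume that all the estimates hold. The size, location and separation of $\mathcal C$ are given by (G2) and Lemma 6.

### 1. Only the sites of $\mathcal C$ contribute

Let $t\in[Z,2Z]$. Lemma 3 and concentration give

$$\ln\|\psi(t)\|\ge-1.009\,\omega t .\tag{E1}$$

For an anchor $x$, take $y$ from Lemma 6(i). Keep the paths that go to $y$ in unit steps, then remain in $B_y$ and end at $y$. Lemma 1 and Eq. (A3) give

$$\ln\|\psi(t)\|\ge-\mu_xt-\kappa|x|/4-Q\sqrt Z .\tag{E2}$$

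On the other hand, Lemma 5 gives

$$\ln\|\psi^{(x)}(t)\|\le-\lambda_x^*t-\kappa|x|+2Z^{0.65}.$$

Suppose $x\notin\mathcal C$. If $\lambda_x\ge1.01\omega$, comparison with Eq. (E1) shows that $\psi^{(x)}$ is negligible. Otherwise $\lambda^*_x>\mu_x-Z^{-0.326}$, and Eq. (E2) yields

$$\ln\frac{\|\psi^{(x)}(t)\|}{\|\psi(t)\|}\le2Z^{0.674}-\tfrac34\kappa Z^{0.675}+3Z^{0.65}.$$

Paths that visit no anchor are controlled by Eqs. (C1) and (E1). Consequently,

$$\psi(t)=\sum_{x\in\mathcal C}\psi^{(x)}(t)+\text{remainder},\tag{E3}$$

where the norms of the terms in the remainder sum to at most $e^{-Z^{0.67}}\|\psi(t)\|$.

### 2. Shape of each contribution

Let $x\in\mathcal C$. Lemma 1(ii) gives $\overline{\ln|G^{[x]}_{xx}(t,s)|}\ge\varphi_x(\tau)$. Together with Eqs. (A3) and (C2) and concentration, this implies

$$A_x(t)\ge A_x(s)\,e^{-\lambda_x\tau-Q\sqrt\tau}.\tag{E4}$$

For $n\ne x$, split $\psi^{(x)}_n(t)$ at the time $s$ of the last visit to $x$. The final segment either visits no anchor, or has an itinerary of length at least $\max(|n-x|,Z^{0.66})$, by Lemma 6(iii). Its amplitude is therefore at most

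$$Z^5e^{-1.02\omega\tau-2\kappa|n-x|}+e^{-\lambda_x\tau-\kappa\max(|n-x|,Z^{0.66})+Z^{0.65}}.$$

Multiply by $A_x(s)$, use Eq. (E4), and sum over $s$. In the first term, $\lambda_x<1.01\omega$ and $Q\sqrt\tau-0.01\omega\tau\le25Q^2/\omega$. In the second, $Z^{0.65}+Q\sqrt\tau\le\kappa Z^{0.66}/2$. Hence

$$|\psi_n^{(x)}(t)|\le e^{Q-\kappa|n-x|/2}A_x(t).\tag{E5}$$

Evaluate Eq. (E3) at the site of $\mathcal C$ with the largest $A_x(t)$. The other contributions there are negligible by Eq. (E5), so $\max_xA_x(t)\le2\|\psi(t)\|$. Equations (E3) and (E5) now prove Theorem 2(a) for a large enough $K$. They also show that

$$d_x(t)=\ln\frac{\|\psi(t)\|}{A_x(t)}\quad\text{satisfies}\quad\min_{x\in\mathcal C}d_x(t)\le Q .\tag{E6}$$

### 3. Duration and timing of the jumps

Let $x\in\mathcal C$ and $Z\le s<t\le2Z$. At time $s$, the field of the paths that avoid all anchors better than $x$ is a partial sum of Eq. (E3). Its norm is at most $e^Q\|\psi(s)\|$.

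Propagate this field to $(x,t)$ using Lemma 5. Itineraries containing only $x$ obey the $k=1$ bound. All others have length at least $Z^{0.66}$, which absorbs the error in Eq. (C4). Therefore

$$A_x(t)\le\|\psi(s)\|\,e^{-\lambda_x\tau+Q\sqrt\tau}.$$

Combining this with Eq. (E4) gives, for all $x,y\in\mathcal C$,

$$-\lambda_x\tau-d_x(s)-Q\sqrt\tau\le\ln\frac{\|\psi(t)\|}{\|\psi(s)\|}\le-\lambda_y\tau+d_y(t)+Q\sqrt\tau .\tag{E7}$$

If $\lambda_x<\lambda_y$, Lemma 6(iv) turns this into

$$Z^{-0.34}\,\tau\le d_x(s)+d_y(t)+Q\sqrt\tau .\tag{E8}$$

Call $x$ *occupied* at time $t$ if $d_x(t)\le Z^{1/3}$. By Eq. (E8), the times at which two given sites are both occupied lie in an interval of length $Z^{0.69}$. Delete one such interval for each pair in $\mathcal C$.

At every remaining time exactly one site is occupied, and it has $d_x\le Q$ by Eq. (E6). Since $\|\psi\|$ is nonincreasing, Eq. (E4) gives $d_x(t+1)\le d_x(t)+Q$. That site is thus still occupied one period later, and it cannot change within a plateau. By Eq. (E5), all other sites contribute a relative norm at most $e^{Q-Z^{1/3}}$. This proves Theorem 2(b).

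Call $x$ *scheduled* at time $t$ if $\overline{d_x(t)}\le Z^{0.51}$. This property depends only on the potential. Concentration gives $|d_x-\overline{d_x}|\le Q\sqrt Z$. Every occupied site is therefore scheduled, and every scheduled site has $d_x\le2Z^{0.51}$.

By Eq. (E8), the times at which two given sites are both scheduled lie in an interval of length $Z^{0.86}$. Delete the smallest such interval for each pair. At the remaining times, the unique scheduled site is the unique occupied site, and the preceding argument applies. This proves Theorem 2(c).

### 4. Optical power

On a plateau with island $x$ we have $d_x\le Q$. Equation (E7) with $y=x$ gives the first claim of Theorem 3.

By Lemma 3, $\overline{\|\psi(t)\|^2}\le\sqrt{2Z+1}\,e^{-0.946\omega t}$. Markov's inequality, the Borel–Cantelli lemma and Eq. (E1) then give, almost surely for large $Z$ and all $t\in[Z,2Z]$,

$$0.945\,\omega t\le-\ln\|\psi(t)\|^2\le2.018\,\omega t .$$

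Since $\omega t\sim4\pi^2lz(\ln\ln z/\ln z)^2$, the second claim follows. ∎
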